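\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[]{The Hermite-Hadamard inequality holds with the isoperimetric constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $\Omega \subset \R^n$ be a bounded Lipschitz domain, not necessarily convex, and let $\Omega^*$ be a ball of the same volume. We prove that every nonnegative convex function $f \not\equiv 0$ satisfies
$$ \frac{1}{|\Omega|} \int_{\Omega} f \,dx \leq \frac{1}{|\partial \Omega^*|} \int_{\partial \Omega} f \,d\sigma,$$
with equality exactly for affine functions on balls. For $n=1$ this is the Hermite-Hadamard inequality, and for $f=1$ it is the isoperimetric inequality. The previous bound was restricted to convex domains and was larger by a factor $\sqrt{n}$. The same method gives a Brunn-Minkowski inequality with an arbitrary convex weight: if $A,K \subset \R^n$ are compact sets of positive volume and $K$ has its center of mass at the origin, then
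$$ \int_{A+K} f\,dx \geq \frac{\left(|A|^{1/n} + |K|^{1/n}\right)^n}{|A|} \int_A f \,dx.$$
As an application, the ball maximizes the product of the first $n$ nonzero Steklov eigenvalues among all domains of given volume. We also obtain a sharp logarithmic version for subharmonic functions on convex domains.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Convex functions.} A convex function on an interval satisfies the Hermite-Hadamard inequality
\begin{equation} \label{classical}
\int_a^b f(x)\,dx \leq \frac{b-a}{2}\big(f(a)+f(b)\big).
\end{equation}
What is the right form of this statement in $\R^n$? The first guess is that the mean over a convex domain $\Omega$ is at most the mean over $\partial\Omega$. Pasteczka \cite{past} observed that this already fails for affine functions unless $\Omega$ and $\partial \Omega$ have the same center of mass; positive results for special domains can be found in \cite{kl, past}. Steinerberger \cite{stein} proved two substitutes that hold for all convex domains and all convex $f \geq 0$. They are
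\begin{equation} \label{mean}
\frac{1}{|\Omega|}\int_\Omega f\,dx \leq \frac{c_n}{|\partial\Omega|}\int_{\partial\Omega} f\,d\sigma
\end{equation}
and
\begin{equation} \label{vol}
\int_\Omega f\,dx \leq \kappa_n |\Omega|^{1/n}\int_{\partial\Omega} f\,d\sigma.
\end{equation}
Beck, Brandolini, Burdzy, Henrot, Langford, Larson, Smits and Steinerberger \cite{beck} showed that the best $c_n$ lies between $n-1$ and $2n^{3/2}$. Larson \cite{larson} then proved (\ref{mean}) with $c_n = n$, a constant that he showed to be optimal for subharmonic functions.

Much less is known about (\ref{vol}). Let $\omega_n$ denote the volume of the unit ball. Lu \& Steinerberger \cite{lu} proved $\kappa_n \leq 1$, and \cite[Theorem 3]{beck} is the upper bound in
\begin{equation} \label{gap}
\frac{1}{n\,\omega_n^{1/n}} \leq \kappa_n \leq \frac{1}{\sqrt{n}\,\omega_n^{1/n}}.
\end{equation}
The lower bound comes from taking $f=1$ on a ball, since for $f=1$ the inequality (\ref{vol}) is an isoperimetric inequality. Hoskins \& Steinerberger \cite{hoskins} slightly lowered the upper bound in the plane.

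We will show that the lower bound in (\ref{gap}) is the truth in every dimension, and that the convexity of $\Omega$ plays no role. Thus (\ref{classical}) and the isoperimetric inequality are special cases of one sharp inequality.

\subsection{Subharmonic functions.} The upper bounds in \cite{beck, hoskins, larson, lu} use only that $\Delta f \geq 0$. If $u$ is the torsion function of a smooth domain, $-\Delta u = 1$ in $\Omega$ and $u=0$ on $\partial\Omega$, then Green's formula gives
\begin{equation} \label{green}
\int_\Omega f\,dx \leq \int_{\partial\Omega} f\, |\nabla u|\,d\sigma
\end{equation}
for every subharmonic $f$ (see \cite{np}). The best constant for nonnegative subharmonic functions is therefore the maximal stress $\|\nabla u\|_{L^\infty}$. Its maximizers have been studied in \cite{bbn, bfm, hoskins}, and they are not balls.

This route cannot close the gap in (\ref{gap}). For subharmonic functions the constant in (\ref{vol}) stays bounded away from zero as $n \to \infty$ \cite{lu}, while the lower bound in (\ref{gap}) behaves like $(2\pi e n)^{-1/2}$. In the plane the subharmonic constant is at least $0.358$ according to the computations in \cite{hoskins}, while the lower bound is $0.282\ldots$. Near a reentrant corner $\nabla u$ is not even bounded. We therefore replace the torsion function by an optimal transport map. The torsion function returns in Theorem 4, where we show that the isoperimetric constant survives for subharmonic functions in a logarithmic form.

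\section{The Results}
A \emph{domain} is a bounded, connected, open set with Lipschitz boundary. We write $\Omega^*$ for a ball with $|\Omega^*| = |\Omega|$ and $R$ for its radius, so that $|\partial\Omega^*| = n|\Omega|/R$. A \emph{convex function on $\Omega$} is a continuous convex function on the convex hull $\conv\overline\Omega$.

\begin{theorem} Let $\Omega \subset \R^n$ be a domain and let $f$ be a nonnegative convex function on $\Omega$. Then
\begin{equation} \label{main}
\frac{1}{|\Omega|}\int_\Omega f\,dx \leq \frac{1}{|\partial\Omega^*|}\int_{\partial\Omega} f\,d\sigma.
\end{equation}
Equality holds if and only if $f$ vanishes on $\Omega$, or $\Omega$ is a ball and $f$ is affine. In particular, the optimal constant in (\ref{vol}) is $\kappa_n = 1/(n\,\omega_n^{1/n})$.
\end{theorem}

Passing to $\max(f,0)$ shows that (\ref{main}) only needs $f\geq 0$ on $\partial\Omega$. In the normalization (\ref{mean}), the theorem says that the constant of any domain is at most its isoperimetric ratio
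$$ I(\Omega) = \frac{|\partial\Omega|}{|\partial\Omega^*|}.$$
We show in \S 3.4 that this is optimal for every value of $I(\Omega)$. Theorem 1 also repairs the first guess from \S 1.1. The inequality with constant 1 holds on every domain, for convex functions of either sign, after discarding an amount of boundary equal to the isoperimetric deficit.

\begin{corollary} For every domain $\Omega$ there is a measurable $\theta:\partial\Omega \to [0,1]$ with $\int_{\partial\Omega}\theta\,d\sigma = |\partial\Omega^*|$ such that every convex function $f$ on $\Omega$ satisfies
$$ \frac{1}{|\Omega|}\int_\Omega f\,dx \leq \frac{1}{|\partial\Omega^*|}\int_{\partial\Omega} f\,\theta\,d\sigma.$$
In particular, the centers of mass $b_\Omega$ of $\Omega$ and $b_{\partial\Omega}$ of $\partial\Omega$ satisfy
$$ b_{\partial\Omega} \in \frac{1}{I(\Omega)}\, b_\Omega + \left(1 - \frac{1}{I(\Omega)}\right)\conv\overline\Omega.$$
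\end{corollary}

For strictly convex functions there is a sharp remainder term, which involves the Hessian only through its determinant.

\begin{theorem} In the setting of Theorem 1, suppose that $f \in C^2(\Omega)$ and $\det D^2 f \geq m^n$ in $\Omega$ for some $m>0$. Then
$$ \frac{1}{|\Omega|}\int_\Omega f\,dx + \frac{mR^2}{n+2} \leq \frac{1}{|\partial\Omega^*|}\int_{\partial\Omega} f\,d\sigma.$$
Equality forces $\Omega$ to be a ball, and it holds on a ball if $D^2 f = m\,\mathrm{Id}$.
\end{theorem}

Quadratic functions lead to a spectral inequality. Let $0 = p_0 < p_1 \leq p_2 \leq \dots$ be the Steklov eigenvalues of $\Omega$, that is, the numbers $p$ for which some nonzero harmonic function satisfies $\partial_\nu \phi = p\,\phi$ on $\partial\Omega$. Throughout, $\nu$ is the outer unit normal.

\begin{corollary} Let $n\geq 2$. For every domain $\Omega\subset\R^n$ and every $a \in \R^n$,
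$$ \det \int_{\partial\Omega} (x-a)\otimes(x-a)\,d\sigma \geq \big(R\,|\Omega|\big)^n \qquad \mbox{and} \qquad p_1 p_2\cdots p_n \leq \frac{\omega_n}{|\Omega|}.$$
Equality in either inequality forces $\Omega$ to be a ball, and a ball centered at $a$ gives equality in both.
\end{corollary}

Henrot, Philippin \& Safoui \cite{hps} proved these inequalities for convex domains. The eigenvalue inequality for general domains is posed as a problem in \cite[\S 7.3]{henrot}, and we do not know of an earlier proof. By the arithmetic-geometric mean inequality it implies Brock's theorem $\sum_{k=1}^n 1/p_k \geq nR$ \cite{brock}.

The isoperimetric inequality is the infinitesimal form of the Brunn-Minkowski inequality. Our next result is the inequality that lies behind Theorem 1 in the same way. Neither set has to be convex.

\begin{theorem} Let $A, K \subset \R^n$ be compact sets of positive volume with $\int_K x\,dx = 0$, and let $f:\R^n \to [0,\infty)$ be convex. Then
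\begin{equation} \label{bm}
\frac{1}{|A|}\int_A f\,dx \leq \frac{1}{\left(|A|^{1/n} + |K|^{1/n}\right)^n}\int_{A+K} f\,dx.
\end{equation}
\end{theorem}

Equality holds when $K$ is convex, $A$ is homothetic to $K$ and $f$ is affine on $A+K$. The same examples show that $K$ has to be centered. Differentiating (\ref{bm}) gives the anisotropic form of (\ref{main}).

\begin{corollary} Let $K$ be a convex body with center of mass $0$ and support function $h_K$. Then every nonnegative convex function on a domain $\Omega$ satisfies
$$ \int_\Omega f\,dx \leq \frac{1}{n}\left(\frac{|\Omega|}{|K|}\right)^{1/n}\int_{\partial\Omega} f\, h_K(\nu)\,d\sigma.$$
\end{corollary}

For example, if all facets of a polytope $\Omega$ touch a ball centered at $b_\Omega$, then $K = \overline\Omega - b_\Omega$ gives (\ref{mean}) with constant 1, a result of Pasteczka \cite{past}. Our last theorem concerns subharmonic functions.

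\begin{theorem} Let $n \geq 2$, let $\Omega\subset\R^n$ be a convex domain and let $h \in C(\overline\Omega)$ be subharmonic. Then
\begin{equation} \label{log}
\frac{1}{|\Omega|}\int_\Omega h\,dx \leq \log\left(\frac{1}{|\partial\Omega^*|}\int_{\partial\Omega} e^{h}\,d\sigma\right),
\end{equation}
with equality if and only if $\Omega$ is a ball and $h$ is constant. If $\partial\Omega$ is smooth, then the torsion function satisfies
\begin{equation} \label{stress}
\frac{1}{|\Omega|}\int_{\partial\Omega} |\nabla u|\log|\nabla u|\,d\sigma \leq \log\frac{R}{n},
\end{equation}
with equality only for the ball.
\end{theorem}

So the ball does not maximize the largest stress, but it does maximize the geometric mean of the stress with respect to the probability measure $|\nabla u|\,d\sigma/|\Omega|$. In the plane, (\ref{log}) also follows from Carleman's inequality \cite{carleman}. Unlike Theorem 1, it fails for general domains: for $n\geq 3$, $\Omega = \{\varepsilon<|x|<1\}$ and $h = (\varepsilon/|x|)^{n-2}$, the two sides are asymptotic to $\frac n2\varepsilon^{n-2}$ and $\varepsilon^{n-2}$.

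The proofs of Theorems 1--3 start from known transport arguments: Gromov's proof of the isoperimetric inequality \cite{gromov}, in the version with the Brenier map (see \cite{fmp}), and the proofs of the Brunn-Minkowski inequality by McCann \cite{mccann} and Alesker, Dar \& Milman \cite{adm}. A weight $f$ produces an additional term $\int \langle \nabla f, T\rangle$, where $T$ is the transport map. Earlier sharp weighted inequalities assume that the weight is radial \cite{bbmp}, or homogeneous with a concave power \cite{crs}, and estimate such terms pointwise. For a general convex $f$ the integrand has no sign. The new point is that its integral does, as one sees by passing to the inverse map and using the following Lemma.

\begin{lemma} Let $f:\R^n\to\R$ be smooth and convex, let $\varphi:\R^n\to\R$ be convex and Lipschitz, and let $0\leq\beta \in W^{1,1}(\R^n)$. If $U$ is an open set, possibly empty, on which $\varphi$ is $C^2$, then
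$$ -\int_{\R^n} \langle \nabla f(\nabla\varphi), \nabla\beta\rangle\,dy \geq \int_U \beta\,\tr\big(D^2f(\nabla\varphi)\,D^2\varphi\big)\,dy \geq 0.$$
\end{lemma}

The positivity of the trace of a product of two Hessians also drives the Gaussian correlation inequalities of Hu \cite{hu} and Harg\'e \cite{harge}. The idea of using a moment map to integrate by parts against a general centered measure, which we need for Theorem 3, appears in Fathi's work on Stein kernels \cite{fathi}.

\section{Proof of Theorem 1}
\subsection{Proof of the Lemma.}
\begin{proof} Let $\varphi_\varepsilon$ be a standard mollification of $\varphi$. It is smooth and convex, and $\nabla\varphi_\varepsilon$ is bounded uniformly in $\varepsilon$. For fixed $\varepsilon$, the vector field $\nabla f\circ\nabla\varphi_\varepsilon$ is bounded and has bounded derivatives. Hence
$$ -\int_{\R^n}\langle \nabla f(\nabla\varphi_\varepsilon),\nabla\beta\rangle\,dy = \int_{\R^n}\beta\,\tr\big(D^2f(\nabla\varphi_\varepsilon)\,D^2\varphi_\varepsilon\big)\,dy.$$
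The integrand on the right is nonnegative because both matrices are symmetric and positive semidefinite. As $\varepsilon\to0$, we have $\nabla\varphi_\varepsilon\to\nabla\varphi$ almost everywhere and $D^2\varphi_\varepsilon\to D^2\varphi$ in $U$. Dominated convergence on the left and Fatou's lemma on the right give the claim.
\end{proof}

\subsection{A Proof of Theorem 1.} By scaling we may assume that $\Omega^*$ is the unit ball $B$. Brenier's theorem \cite{brenier} provides a convex function $w:\R^n\to\R$, with $|\nabla w|\leq 1$ almost everywhere, whose gradient pushes Lebesgue measure on $\Omega$ forward to Lebesgue measure on $B$. Caffarelli's regularity theorem (\cite{caff}, see also \cite[Theorem 3.3]{df}) states that such a map between bounded open sets with constant densities is smooth in the interior whenever the \emph{target} is convex. Thus $w\in C^\infty(\Omega)$ and
\begin{equation} \label{ma}
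\det D^2w = 1, \qquad \mbox{hence} \qquad \Delta w\geq n \quad \mbox{in}~\Omega.
\end{equation}
If $\nabla w$ took the same value at two points of $\Omega$, then $w$ would be affine on the segment joining them, which contradicts (\ref{ma}). So $\nabla w$ is a diffeomorphism from $\Omega$ onto an open set $U\subset B$ of full measure. In particular, $|\nabla w|<1$ in $\Omega$, and
$$ S = \frac{1-|\nabla w|^2}{2}\,(D^2w)^{-1}$$
is a smooth field of positive definite matrices on $\Omega$. Theorems 1 and 2 follow from one estimate.

\begin{proposition} If $f$ is a nonnegative convex function on $\Omega$, then
\begin{equation} \label{key}
\int_{\partial\Omega} f\,d\sigma - n\int_\Omega f\,dx \geq \int_\Omega f\,(\Delta w - n)\,dx + \int_\Omega \tr\big(S\,D^2f\big),
\end{equation}
where $D^2f$ is the distributional Hessian, a positive semidefinite matrix-valued measure on $\Omega$.
\end{proposition}

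\begin{proof} Suppose first that $f$ is smooth, convex and nonnegative on all of $\R^n$. The mollifications $w_\varepsilon$ are convex and satisfy $|\nabla w_\varepsilon|\leq1$. Therefore
$$ \int_{\partial\Omega} f\,d\sigma \geq \int_{\partial\Omega} f\,\langle\nabla w_\varepsilon,\nu\rangle\,d\sigma = \int_\Omega f\,\Delta w_\varepsilon\,dx + \int_\Omega\langle\nabla f,\nabla w_\varepsilon\rangle\,dx.$$
Since $f\,\Delta w_\varepsilon\geq0$, Fatou's lemma and dominated convergence give
\begin{equation} \label{step1}
\int_{\partial\Omega} f\,d\sigma \geq \int_\Omega f\,\Delta w\,dx + \int_\Omega\langle\nabla f,\nabla w\rangle\,dx.
\end{equation}
We move the last integral to the ball. The function
$$ \varphi(y) = \sup_{x\in\Omega}\big(\langle x,y\rangle - w(x)\big)$$
is convex and Lipschitz on $\R^n$. For $y=\nabla w(x)\in U$ the supremum is attained at $x$. Hence $\varphi$ is smooth in $U$, with $\nabla\varphi(y) = x$ and $D^2\varphi(y) = (D^2w(x))^{-1}$. Now let $\beta(y) = \frac12(1-|y|^2)_+$, so that $-\nabla\beta(y) = y$ in $B$. We change variables, apply the Lemma, and change variables back:
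\begin{align*}
\int_\Omega\langle\nabla f,\nabla w\rangle\,dx &= \int_B\langle\nabla f(\nabla\varphi(y)),y\rangle\,dy \\
&\geq \int_U\beta\,\tr\big(D^2f(\nabla\varphi)\,D^2\varphi\big)\,dy = \int_\Omega\tr\big(S\,D^2f\big)\,dx.
\end{align*}
Together with (\ref{step1}), this proves (\ref{key}) for smooth $f$.

For general $f$, the functions
$$x\mapsto \min_{z\in\conv\overline\Omega}\big(f(z)+k|x-z|\big)$$
are convex, nonnegative and Lipschitz on $\R^n$, and they converge to $f$ uniformly on $\conv\overline\Omega$ as $k\to\infty$. After mollifying, we see that $f$ is a uniform limit on $\overline\Omega$ of functions of the kind already treated. For those functions, (\ref{key}) remains true if we insert a cutoff $\chi\in C_c^\infty(\Omega)$, $0\leq\chi\leq1$, in both integrals on the right, because the integrands are nonnegative. With the cutoff in place, both sides are continuous under uniform convergence, since the two derivatives can be moved from $f$ onto $\chi S$. We pass to the limit and then let $\chi$ increase to 1.
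\end{proof}

\begin{proof}[Proof of Theorem 1] Both terms on the right of (\ref{key}) are nonnegative. Since $|\partial\Omega^*| = n|\Omega|$ in our normalization, this proves (\ref{main}).

If equality holds, then both terms vanish. As $S$ is continuous and positive definite, $D^2f=0$ in $\Omega$, so $f$ is affine on the connected set $\Omega$. Unless $f$ vanishes on $\Omega$, it is then positive there, and so $\Delta w = n$. By (\ref{ma}) this means $D^2w=\mathrm{Id}$. Thus $\nabla w$ is a translation, and a translate of $\Omega$ is a subset of $B$ of full measure. A Lipschitz domain is the interior of its closure, so $\Omega$ is a ball. Conversely, for an affine function on a ball both sides of (\ref{main}) equal the value at the center.
\end{proof}

\subsection{Proof of Corollary 1.}
\begin{proof} Let $\Theta$ be the set of all measurable $\theta:\partial\Omega\to[0,1]$ with integral $|\partial\Omega^*|$. It is nonempty by the isoperimetric inequality, convex, and weak-$*$ compact in $L^\infty(\partial\Omega)$. Consider
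$$ F(\theta,f) = \frac{1}{|\partial\Omega^*|}\int_{\partial\Omega} f\,\theta\,d\sigma - \frac{1}{|\Omega|}\int_\Omega f\,dx.$$
Given a convex $f$, we can choose $c\in\R$ and $\theta\in\Theta$ with $\theta=1$ on $\{f>c\}$ and $\theta=0$ on $\{f<c\}$. Theorem 1, applied to $(f-c)_+$, gives
$$ F(\theta,f) = F(\theta,f-c) \geq \frac{1}{|\partial\Omega^*|}\int_{\partial\Omega}(f-c)_+\,d\sigma - \frac{1}{|\Omega|}\int_\Omega (f-c)_+\,dx \geq 0.$$
The function $F$ is affine and continuous in each variable, and the convex functions form a convex set. By the minimax theorem \cite{sion}, there is a single $\theta\in\Theta$ with $F(\theta,f)\geq0$ for all convex $f$.

Testing with $f=\pm x_i$ shows that $\theta\,d\sigma$ has center of mass $b_\Omega$. The remaining measure $(1-\theta)\,d\sigma$ is nonnegative, is supported in $\overline\Omega$, and has mass $|\partial\Omega|-|\partial\Omega^*|$. This gives the second statement.
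\end{proof}

\subsection{Sharpness.} Let $n\geq2$. Consider the convex domain $\Omega_\delta = \{x\in B: x_n>\delta-1\}$ and the function $f=(x_n+1-\delta)_+$. Write $V=|B\setminus\Omega_\delta|$ and let $\delta\to0$. The divergence theorem for the vector field $f(x)\,x$ gives
$$ \int_{\partial\Omega_\delta} f\,d\sigma = n\int_{\Omega_\delta} f\,dx + \int_{\Omega_\delta}x_n\,dx = n\int_{\Omega_\delta} f\,dx + V + o(V).$$
Also $\int_{\Omega_\delta} f\,dx\to\omega_n$ and $R = 1-V/(n\omega_n)+o(V)$. The ratio of the two sides of (\ref{main}) is therefore $1+o(V)$. Cutting off the cap lowers the perimeter by $\frac{n-1}{2}V+o(V)$, while the perimeter of the ball of equal volume drops by $(n-1)V+o(V)$. Hence
$$ I(\Omega_\delta) = 1+\frac{n-1}{2n\omega_n}\,V+o(V).$$
It follows that the constant $I(\Omega)$ in (\ref{mean}) cannot be replaced by $I(\Omega)^\gamma$ with $\gamma<1$, even for convex domains. Larson \cite{larson} asked about the extremal domains for the family of inequalities
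$$ \int_\Omega f\,dx\leq c\,|\Omega|^{\frac\alpha n}|\partial\Omega|^{\frac{1-\alpha}{n-1}}\int_{\partial\Omega}f\,d\sigma, \qquad \alpha\leq n,$$
with $f$ subharmonic. Theorem 1 and this example show that, for convex $f$, the ball is extremal exactly when $\alpha\leq1$.

Next, push the flat face of $\Omega_\delta$ outwards by a sawtooth of very small height. The two integrals of $f$ do not change and the volume hardly changes, but the isoperimetric ratio can be raised to any prescribed $I_0>1$. So the best constant in (\ref{mean}) over all domains with $I(\Omega)=I_0$ is exactly $I_0$.

We also note that Theorem 1 cannot be proved one level set at a time. Applying the relative isoperimetric inequality of Choe, Ghomi \& Ritor\'e \cite{cgr} outside each convex set $\{f\leq t\}$ gives (\ref{main}) with an additional factor $2^{1/n}$. This factor is needed if one only knows that the sublevel sets are convex: take a half-ball and let $f$ approximate the indicator function of the open half-space containing it.

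\section{Proof of Theorem 2}
\begin{proof} We again scale so that $R=1$. By (\ref{ma}) and the arithmetic-geometric mean inequality,
$$ \tr\big((D^2w)^{-1}D^2f\big)\geq n\,(\det D^2f)^{1/n}\geq nm.$$
Therefore
$$ \int_\Omega\tr\big(S\,D^2f\big)\,dx \geq nm\int_B\frac{1-|y|^2}{2}\,dy = \frac{nm\,\omega_n}{n+2}.$$
Inserting this in (\ref{key}) and dividing by $n\omega_n$ proves the inequality. The zeros of $f$ in $\Omega$ are nondegenerate minima and hence isolated. So equality forces $\Delta w=n$, and $\Omega$ is a ball as before. The last assertion is a direct computation.
\end{proof}

\begin{proof}[Proof of Corollary 2] Let $R=1$ and let $J$ be the matrix in the statement, which is positive definite. Put $Q=(\det J)^{1/n}J^{-1}$ and
$$ f(x) = \frac12\,\langle Q(x-a),x-a\rangle.$$
Then $\det D^2f=1$ and $\int_{\partial\Omega}f\,d\sigma = \frac n2(\det J)^{1/n}$. A volume-preserving affine map turns $f$ into $|x|^2/2$, and $B$ minimizes the integral of $|x|^2$ among sets of volume $\omega_n$. So the mean of $f$ over $\Omega$ is at least $n/(2n+4)$. Theorem 2 now gives
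$$ \frac{(\det J)^{1/n}}{2\omega_n}\geq\frac{n}{2(n+2)}+\frac{1}{n+2} = \frac12,$$
with equality only if $\Omega$ is a ball. This is the first inequality.

For the second, take $a=b_{\partial\Omega}$. Let $j_1\geq\dots\geq j_n$ be the eigenvalues of $J$, let $e_1,\dots,e_n$ be corresponding orthonormal eigenvectors, and set $\ell_i(x)=\langle x-a,e_i\rangle$. The functions $1,\ell_1,\dots,\ell_n$ are orthogonal in $L^2(\partial\Omega)$, and their gradients are orthogonal as well. On the span of $1,\ell_1,\dots,\ell_k$ we therefore have
$$ \int_\Omega|\nabla\phi|^2\,dx\leq\frac{|\Omega|}{j_k}\int_{\partial\Omega}\phi^2\,d\sigma.$$
The min-max principle yields $p_k\leq|\Omega|/j_k$. Hence $p_1\cdots p_n\leq|\Omega|^n/\det J\leq1$, with equality only for a ball. For $B$ and $a=0$ we have $J=\omega_n\mathrm{Id}$ and $p_1=\dots=p_n=1$.
\end{proof}

\section{Proof of Theorem 3}
In \S 3 we used that the position vector on the ball is the gradient of a function vanishing on the boundary. No such function exists for a general set $K$. Instead we parametrize both $A$ and $K$ by a third measure, chosen so that the position vector on $K$ becomes a gradient. We use two known results.

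The first is the moment measure theorem of Cordero-Erausquin \& Klartag \cite{ck}. Let $\mu$ be a probability measure with finite first moment and center of mass $0$ that is not supported on a hyperplane. Then there is a convex $\psi:\R^n\to\R\cup\{+\infty\}$ with $\int e^{-\psi}\,dy=1$ such that $\nabla\psi$ pushes $e^{-\psi}dy$ forward to $\mu$. Moreover, $\psi$ is lower semicontinuous and its points of discontinuity form an $\mathcal H^{n-1}$-null set. If $\mu$ has bounded support, then $\psi$ is finite and Lipschitz on all of $\R^n$. Indeed, $\psi$ is then Lipschitz in the interior of the convex set $\{\psi<\infty\}$, so it would be discontinuous at every boundary point of that set.

The second is McCann's change of variables formula \cite[\S 4]{mccann}. Let $\Phi:\R^n\to\R$ be convex and let $D^2\Phi$ be its almost everywhere defined Alexandrov Hessian. Then
\begin{equation} \label{area}
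\int_{\R^n}G(\nabla\Phi)\det D^2\Phi\,dy\leq\int_{\R^n}G\,dx
\end{equation}
for every Borel function $G\geq0$. If $\nabla\Phi$ pushes a density $\rho_0$ forward to a density $\rho_1$, then $\rho_1(\nabla\Phi)\det D^2\Phi=\rho_0$ almost everywhere on $\{\rho_0>0\}$.

\begin{proof}[Proof of Theorem 3] After mollifying we may assume that $f$ is smooth. Let $\psi$ be given by the moment measure theorem for the uniform probability measure on $K$, and put $\beta=e^{-\psi}$. Since $\psi$ is Lipschitz, $\beta\in W^{1,1}(\R^n)$. By Brenier's theorem there is a convex $\varphi:\R^n\to\R$ whose gradient pushes $\beta\,dy$ forward to the uniform probability measure on $A$. It is Lipschitz because $A$ is bounded and $\beta>0$. Almost everywhere we have
$$ \nabla\varphi\in A,\qquad\nabla\psi\in K,\qquad\det D^2\varphi=|A|\,\beta,\qquad\det D^2\psi=|K|\,\beta.$$
Minkowski's determinant inequality then gives
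$$ \det D^2(\varphi+\psi)\geq L\,\beta,\qquad\mbox{where}\quad L=\big(|A|^{1/n}+|K|^{1/n}\big)^n.$$
We apply (\ref{area}) with $\Phi=\varphi+\psi$ and $G=f\,1_{A+K}$, and then use the convexity of $f$ and the identity $\beta\,\nabla\psi=-\nabla\beta$:
\begin{align*}
\frac1L\int_{A+K}f\,dx&\geq\int_{\R^n}f(\nabla\varphi+\nabla\psi)\,\beta\,dy\\
&\geq\int_{\R^n}f(\nabla\varphi)\,\beta\,dy-\int_{\R^n}\langle\nabla f(\nabla\varphi),\nabla\beta\rangle\,dy.
\end{align*}
The first term in the last line is the mean of $f$ over $A$. The second term, including its sign, is nonnegative by the Lemma.
\end{proof}

\begin{proof}[Proof of Corollary 3] As in \S 3.2, we may assume that $f$ is smooth, convex and nonnegative on $\R^n$. Suppose first that $\Omega$ is a smooth bounded open set. A Taylor expansion of the signed distance to $\partial\Omega$ shows that, for small $t>0$, every point of $(\overline\Omega+tK)\setminus\Omega$ has the form $x+s\nu(x)$ with $x\in\partial\Omega$ and $0\leq s\leq t\,h_K(\nu(x))+O(t^2)$. Theorem 3 therefore gives
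$$ \left(1+t\,\frac{|K|^{1/n}}{|\Omega|^{1/n}}\right)^n\int_\Omega f\,dx\leq\int_{\overline\Omega+tK}f\,dx\leq\int_\Omega f\,dx+t\int_{\partial\Omega}f\,h_K(\nu)\,d\sigma+o(t).$$
Comparing the terms of order $t$ proves the claim. A Lipschitz domain is an $L^1$-limit of uniformly bounded smooth open sets whose perimeters converge to its own. The boundary integrals then converge by Reshetnyak's continuity theorem \cite[Theorems 2.39 and 3.42]{afp}.
\end{proof}

\section{Proof of Theorem 4}
\begin{proof} Let $u$ be the torsion function of $\Omega$ and let $M=\max u$. The function $\sqrt u$ is concave \cite{kenn, makar}, so every critical point of $u$ is a maximum point. There is only one, since otherwise the analytic function $u$ would be constant along a chord of $\Omega$. Thus the sets $\Omega_t=\{u>t\}$, $0<t<M$, are smooth convex domains that shrink to a point as $t\to M$. The torsion function of $\Omega_t$ is $u-t$.

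Let $g=|\nabla u|$ and let $H$ be the sum of the principal curvatures of $\partial\Omega_t$. We introduce the functions of $t$
$$ V=|\Omega_t|=\omega_nr^n=\int_{\partial\Omega_t}g\,d\sigma,\qquad P=|\partial\Omega_t|,\qquad N=-V'=\int_{\partial\Omega_t}\frac{d\sigma}{g},$$
and the deficit
$$ D=\int_{\partial\Omega_t}g\log g\,d\sigma-V\log\frac rn.$$
Clearly $D\to0$ as $t\to M$. We claim that $D$ is nondecreasing.

On $\partial\Omega_t$ the equation for $u$ reads $u_{\nu\nu}-Hg=-1$. Consequently the vector field $-(\log g)\nabla u$, whose flux through $\partial\Omega_t$ is the first term of $D$, has divergence $\log g+1-Hg$. With $q=(n-1)/n$, the coarea formula gives
\begin{equation} \label{deriv}
-D'=\int_{\partial\Omega_t}\frac{\log g}{g}\,d\sigma-N\log\frac rn+qN-\int_{\partial\Omega_t}H\,d\sigma.
\end{equation}
We compare $P$ and $N$ with their values for a ball by writing
$$ P=\xi\,n\omega_nr^{n-1},\qquad N=\eta\,N_0,\qquad N_0=n^2\omega_nr^{n-2}.$$
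The isoperimetric inequality says $\xi\geq1$, and the Cauchy-Schwarz inequality $P^2\leq VN$ says $\eta\geq\xi^2$. Jensen's inequality for the probability measure $d\sigma/(Ng)$ gives
$$ \int_{\partial\Omega_t}\frac{\log g}{g}\,d\sigma\leq N\log\frac PN=N\log\frac rn+N\log\frac\xi\eta.$$
Minkowski's inequality for convex bodies \cite{schneider} gives
$$ \int_{\partial\Omega_t}H\,d\sigma\geq(n-1)(n\omega_n)^{\frac1{n-1}}P^{\frac{n-2}{n-1}}=qN_0\,\xi^{2-1/q}.$$
The expression $\eta\,(q+\log(\xi/\eta))$ decreases in $\eta$ for $\eta\geq\xi$, so we may replace $\eta$ by $\xi^2$ in it. Then (\ref{deriv}) yields
$$ -D'\leq N_0\,\xi^2\Big(q\big(1-\xi^{-1/q}\big)-\log\xi\Big)\leq0,$$
where the last step is $1-e^{-s}\leq s$ with $s=(\log\xi)/q$. This proves the claim, and hence $D\leq0$. If $\Omega$ is not a ball, then $\xi>1$ on some interval, so $D(0+)<0$. For smooth $\Omega$, letting $t\to0$ proves (\ref{stress}) together with its equality case.

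Now let $h$ be subharmonic. We use (\ref{green}) on $\Omega_t$ and then Jensen's inequality for the probability measure $g\,d\sigma/V$:
\begin{align*}
\frac1V\int_{\Omega_t}h\,dx\leq\int_{\partial\Omega_t}h\,\frac gV\,d\sigma&\leq\log\int_{\partial\Omega_t}e^h\,d\sigma+\int_{\partial\Omega_t}\frac gV\log\frac gV\,d\sigma\\
&=\log\left(\frac{1}{n\omega_nr^{n-1}}\int_{\partial\Omega_t}e^h\,d\sigma\right)+\frac DV.
\end{align*}
As $t\to0$, the convex bodies $\overline{\Omega_t}$ converge to $\overline\Omega$, so their boundary measures converge weakly \cite[\S 4.2]{schneider}. This gives (\ref{log}), with strict inequality unless $\Omega$ is a ball. On a ball, the mean of $h$ over $\Omega$ is at most its mean over $\partial\Omega$. Equality in (\ref{log}) therefore forces equality in Jensen's inequality, so $h$ equals a constant $c$ on $\partial\Omega$. Then $h\leq c$ in $\Omega$ and $h$ has mean $c$, so $h$ is constant.
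\end{proof}

\end{document}
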